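\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{rmk}[definition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\bma}{\begin{pmatrix}}
\newcommand{\ema}{\end{pmatrix}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\null\hfill\rule{5pt}{5pt}\par\medskip}

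\title{An inverse scattering transform for the nonlinear Schr\"odinger equation\\ on an interval with two dynamical integrable boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, the focusing nonlinear Schr\"odinger (NLS) equation on a finite interval is solved by inverse scattering, with an arbitrary member of the hierarchy of time-dependent reflection matrices at each endpoint. This extends the half-line transform of C.~Zhang, who left the interval problem open. The initial field is any square-integrable function, and nothing is assumed about its spectrum. We determine the range of the scattering map and prove global well-posedness. The solution is recovered from a Riemann-Hilbert problem whose jump depends only on the initial double-row monodromy matrix. We also prove that every solution is a limit of finite-gap solutions obeying the same boundary conditions. On the half-line, the same Riemann-Hilbert problem applies to fields that do not decay, such as fields on a constant background.
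\end{abstract}

\section{Introduction}

The inverse scattering transform solves the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
iq_t+q_{xx}+2|q|^2q=0
\end{equation}
on the whole line \cite{ZS}. When a boundary is present, the boundary conditions must be compatible with the Lax pair. Sklyanin \cite{Skl} encoded such conditions in reflection matrices, and obtained the conserved quantities on an interval from a double-row monodromy matrix. Habibullin \cite{Hab} and Bikbaev and Tarasov \cite{BT} related the same conditions to B\"acklund transformations. The half-line problem with Robin conditions is now well understood \cite{DP,IS,LL}.

Time-dependent reflection matrices give dynamical boundary conditions, such as that of Zambon \cite{Zam}. Zhang \cite{Zhang} arranged them in a hierarchy and built a scattering theory for Schwartz fields on the half-line, assuming finitely many simple eigenvalues. His main result \cite[Theorem 4.5]{Zhang} states that a Riemann-Hilbert problem with a suitable symmetry produces solutions of the half-line problem. It was then found that these boundaries can absorb and emit solitons \cite{CCD,CCRZ}. Zhang proposed two further problems. The first is the interval, where he expected a solution structure like that of the periodic problem. The second is the half-line on a constant background.

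Much less is known on an interval. Particular finite-gap solutions with Robin conditions were constructed in \cite{BI}; see also \cite{Bik}. The unified transform \cite{FI,LF} gives a Riemann-Hilbert problem containing unknown boundary values, which must be found from a further nonlinear system. The approach of \cite{GS} also leads to a nonlinear evolution of the spectral data. Riemann-Hilbert problems determined by the initial data exist for periodic NLS \cite{DFL,BKTWZ}. They apply to Dirichlet and Neumann conditions by odd or even extension, but that reduction is not available for the other members of the hierarchy.

The aim of this paper is to solve the interval problem for every pair of reflection matrices in the hierarchy and every initial field in $L^2(0,L)$. We characterize the scattering data, prove global existence, uniqueness and Lipschitz dependence, and recover the field and both reflection matrices from a Riemann-Hilbert problem. We also show that finite-gap solutions are dense among all solutions with given boundary conditions, which gives a precise form to Zhang's expectation. To our knowledge, the density is new even for Robin conditions, and the well-posedness is new for all dynamical conditions. For the second problem, we obtain uniqueness and a Riemann-Hilbert representation on the half-line without any decay assumption. On a constant background we obtain existence under a non-resonance condition.

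Several ideas come from earlier work. The use of an entire wave function inside a contour enclosing the spectrum follows Bilman and Miller \cite{BM}. The evolution and inversion of Weyl functions are developed in \cite{SSR}, and the vanishing argument is Zhou's \cite{Zhou}. Closing the distant gaps is modelled on the periodic theory \cite{MO,Tka,Pos}. The B\"acklund transformation attached to a reflection matrix comes from \cite{Hab,BT,CCD}. The main new step is to average the field with its two B\"acklund transforms. The average satisfies Dirichlet or Neumann conditions, and it solves NLS up to terms without derivatives. Bourgain's $L^4$ estimate \cite{Bou} then gives a stability estimate for boundary conditions of any order.

Section~\ref{s2} sets up the model and its scattering system. The main result, Theorem~\ref{main}, is stated in Section~\ref{s3}, where the representation formula and the range of the scattering map are established. Finite-gap solutions are treated in Section~\ref{s4}, and the proof is completed in Section~\ref{s5}. Section~\ref{s6} deals with the half-line. Two technical proofs are given in the appendices.

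\section{NLS on an interval: reflection matrices and scattering system}\label{s2}

\subsection{Lax pair and reflection matrices}

We use the Lax pair
\[
U=-i\la\sigma_3+Q,\qquad V=-2i\la^2\sigma_3+2\la Q-iQ_x\sigma_3+i|q|^2\sigma_3,\qquad Q=\bma0&q\\-q^*&0\ema,
\]
where $\sigma_j$ are the Pauli matrices and ${}^*$ is complex conjugation. The curvature $F=U_t-V_x+[U,V]$ is off-diagonal and independent of $\la$. Its two entries have the modulus of the left side of \eqref{nls}. We write $\theta=\la x+2\la^2t$, $\eta=\im\la$ and $f^\sharp(\la)=f(\la^*)^*$.

\begin{rmk}\label{recog}
Let $V'=-2i\la^2\sigma_3+2\la Q+V_0'$ be traceless, with $V_0'$ independent of $\la$ and $\det V'=4\la^4+O(\la)$. If $(U,V')$ has zero curvature, then $V'=V$ and $q$ solves \eqref{nls}. Indeed, the coefficient of $\la$ in the curvature fixes the off-diagonal part of $V_0'$, and the coefficient of $\la^2$ in the determinant fixes its diagonal.
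\end{rmk}

A matrix function is called {\em quaternionic} if $M(\la)=\sigma_2M^\sharp(\la)\sigma_2$. Equivalently, $M(\la^*)^\dagger$ is the adjugate $\adj M(\la)$. In particular, $M^\dagger M=(\det M)I$ for real $\la$.

Let $T(x,y;\la)$ solve $T_x=UT$ with $T(y,y;\la)=I$, and put $T_L(\la)=T(L,0;\la)$. For $q\in L^2_{\rm loc}$, this matrix is entire, quaternionic and unimodular, and $\|T\|\le e^{|\eta||x-y|}$. By the Arzel\`a-Ascoli theorem, weak $L^2$ convergence of $q$ implies locally uniform convergence of $T$. If $\|q\|_{L^1(0,L)}\le\frac12$, the Neumann series gives
\begin{equation}\label{dyson}
T_L(\la)=e^{-i\la L\sigma_3}\bigl(I+X_1(\la)+X_2(\la)\bigr),\qquad X_1(\la)=\int_0^Le^{2i\la y\sigma_3}Q(y)\,dy,
\end{equation}
where each entry of $X_j$ has the form $\int_{-L}^Le^{2i\la y}k(y)\,dy$ with $\|k\|_2\le C\|q\|_2^j$. To see this, note that the $m$th term of the series has phases $\pm2\la(y_1-y_2+\cdots)$ with $L>y_1>\dots>y_m>0$. By Young's inequality, its kernel has $L^2$ norm at most $\|q\|_1^{m-1}\|q\|_2$.

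\begin{definition}
Let $N\ge0$ and $\epsilon=\pm1$. Put $E=I$ if $\epsilon=1$, and $E=i\sigma_3$ if $\epsilon=-1$. A reflection matrix of type $(N,\epsilon)$ is a quaternionic polynomial $R=\la^NE+\la^{N-1}R_1+\dots+R_N$ such that
\begin{equation}\label{sym}
R(-\la)=\epsilon(-1)^N\adj R(\la).
\end{equation}
\end{definition}

Fix arbitrary types $(N_\pm,\epsilon_\pm)$ at the endpoints $x_-=0$ and $x_+=L$. Let $\cR_\pm$ be the corresponding real affine spaces of reflection matrices. The boundary conditions are
\begin{equation}\label{bc}
\frac{d}{dt}R_\pm(t;\la)=V(x_\pm,t;-\la)R_\pm(t;\la)-R_\pm(t;\la)V(x_\pm,t;\la).
\end{equation}
They preserve $\det R_\pm$, whose zeros are the boundary parameters.

Every reflection matrix $K$ of \cite[Section 3.2]{Zhang} is included. If $g$ is its denominator, take $R=gK$ for $\epsilon=1$ and $R=igK$ for $\epsilon=-1$. The types $(0,1)$, $(0,-1)$ and $(1,-1)$ give the Dirichlet, Neumann and Robin conditions. The type $(2,1)$ contains Zambon's condition. The types $(2,-1)$ and $(3,1)$ contain the implicit conditions of \cite{Zhang}.

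A {\em state} is a point $(q,R_-,R_+)$ of the phase space
\[
\cP=L^2(0,L)\times\cR_-\times\cR_+ .
\]
No compatibility between $q$ and $R_\pm$ is required.

\subsection{Solutions with square-integrable data}

A field in $L^2$ has no boundary values, so we use \eqref{bc} in integrated form. Let $\cI$ be $[0,L]$, $[0,\infty)$ or $\RR$, and let $q\in C(\RR;L^2_{\rm loc}(\cI))$. A {\em wave function} of $q$ is a continuous matrix $\Psi(x,t;\la)$, entire, quaternionic and unimodular in $\la$, such that
\begin{equation}\label{lax}
\Psi_x=U\Psi,\qquad\Psi_t=V\Psi,\qquad\Psi(0,0;\la)=I .
\end{equation}
The first equation gives $\Psi\in C_tH^1_{\rm loc}$. Since $V\in C_tH^{-1}_{\rm loc}$, the second makes sense in distributions and gives $\Psi\in C^1_tH^{-1}_{\rm loc}$.

Throughout, $\phi(x)\ge0$ is a smooth function with integral one and compact support in the interior of $\cI$. For smooth $H$, the chain rule applies to $\frac{d}{dt}\int\phi H(\Psi)\,dx$. Indeed, the difference quotient pairs a factor converging in $H^{-1}$ with a factor converging in $H^1_0$. The same argument shows that $\Psi^{-1}\Psi'$ is constant for two wave functions, so the wave function is unique.

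Let $\psi=\Psi c$ with $c\in\CC^2\setminus\{0\}$. The $\la$-independent terms of $U$ and $V$ are anti-Hermitian, so
\begin{equation}\label{log}
\bigl|\partial_x\log|\psi|\bigr|\le|\eta|,\qquad
\Bigl|\frac{d}{dt}\int\phi\log|\psi|\,dx\Bigr|\le2|\la|^2+2|\la|\int\phi|q|\,dx .
\end{equation}
Hence $\Psi$ has order at most two as an entire function of $\la$.

\begin{lemma}\label{wave}
Every distributional solution $q\in C(\RR;L^2_{\rm loc}(\cI))\cap L^3_{\rm loc}(\cI\times\RR)$ of \eqref{nls} has a wave function.
\end{lemma}
The proof is in Appendix~\ref{apB}.

\begin{definition}\label{sol}
A solution of the interval problem is a curve $(q,R_-,R_+)\in C(\RR;\cP)$ such that $q\in L^3_{\rm loc}([0,L]\times\RR)$ solves \eqref{nls} in distributions and
\begin{equation}\label{ibc}
\Psi(x_\pm,t;-\la)^{-1}R_\pm(t;\la)\Psi(x_\pm,t;\la)\quad\text{is independent of }t .
\end{equation}
\end{definition}
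For smooth $q$, differentiation shows that \eqref{ibc} is equivalent to \eqref{bc}.

\subsection{Double-row monodromy matrix and its eigenvectors}\label{s23}

For a state in $\cP$, put
\begin{equation}\label{SG}
S(\la)=T_L(-\la)^{-1}R_+(\la)T_L(\la),\qquad\Gamma(\la)=R_-(-\la)S(\la).
\end{equation}
The pair $(R_-,S)$ is our set of {\em scattering data}. Up to a scalar factor, $\Gamma$ is Sklyanin's double-row monodromy matrix based at $x=0$. The matrix $S$ satisfies the same relation \eqref{sym} as $R_+$. Since $R_-(\la)R_-(-\la)$ is scalar, it follows that
\begin{equation}\label{inter}
M\,\Gamma(\la)=S(\la)R_-(-\la)\,M=\pm\bigl(\adj\Gamma(-\la)\bigr)M\qquad\text{for }M=R_-(\la)\text{ and }M=S(\la).
\end{equation}

If $\psi_x=U\psi$, the ratios $w=\psi_2/\psi_1$ and $v=\psi_1/\psi_2$ satisfy
\begin{equation}\label{ric}
w_x=2i\la w-q^*-qw^2,\qquad v_x=-2i\la v+q+q^*v^2 .
\end{equation}
Suppose that $q$ has $L^2$ norm at most $m$ on each subinterval of length at most one. As long as $|w|\le1$, Duhamel's formula and the Cauchy-Schwarz inequality give, for $\eta\ge1$,
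\begin{equation}\label{disc}
|w(x)|\le e^{-2\eta|x-y|}|w(y)|+Cm\eta^{-1/2},\qquad x\ge y .
\end{equation}
By continuity, this holds for all $x\ge y$ if $|w(y)|\le\frac12$ and $\eta$ is large in terms of $m$. The same estimate holds for $v$ when $x\le y$. Replacing $\la$ by $-\la$ exchanges the two directions.

A $\la$-dependent solution $\psi$ is said to be {\em of the first kind} if $w=O(\eta^{-1/2})$ as $\eta\to+\infty$, uniformly in $x$. It is {\em of the second kind} if $v=O(\eta^{-1/2})$ in the same sense.

\begin{rmk}\label{weyl}
Suppose that $\cI$ extends to $+\infty$ and that $\eta$ is large. Imposing $v(y)=0$ and letting $y\to\infty$ along a subsequence gives a solution of the second kind. It decays exponentially, because $\partial_x\log\psi_2=i\la-q^*v$. By constancy of the Wronskian, it is the only solution bounded at $+\infty$, up to a factor. By Montel's theorem, $v$ is analytic in $\la$. Likewise, on the whole line the solution bounded at $-\infty$ is of the first kind.
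\end{rmk}

\begin{lemma}\label{eig}
There is $h>0$ such that, for $\eta\ge h$, the eigenvalues of $\Gamma(\la)$ have different moduli. The eigenvectors for the larger and the smaller one are, in this order, the columns of an analytic matrix
\begin{equation}\label{W}
W(\la)=\bma1&v_0(\la)\\w_0(\la)&1\ema .
\end{equation}
The columns of $T(x,0;\la)W(\la)$ are of the first and second kind respectively. All constants are uniform on bounded subsets of $\cP$. If $W$ is extended to $\eta\le-h$ as a quaternionic function, then
\begin{equation}\label{diag}
W(-\la)^{-1}R_-(\la)W(\la)\quad\text{and}\quad W(-\la)^{-1}S(\la)W(\la)\quad\text{are diagonal.}
\end{equation}
\end{lemma}

\prf Let the four factors of $\Gamma$ act on $w$ by M\"obius maps. By \eqref{disc}, both $T_L(\la)$ and $T_L(-\la)^{-1}$ map the disc $|w|\le\frac12$ into a disc $|w|\le C\eta^{-1/2}$. The reflection matrices act there by $w\mapsto\epsilon_\pm w+O(1/\la)$. By the Schwarz lemma, $\Gamma$ has an attracting fixed point $w_0=O(\eta^{-1/2})$. Its multiplier is the ratio of the eigenvalues, so $(1,w_0)^T$ belongs to a strictly dominant eigenvalue and is analytic. By \eqref{disc}, it generates a solution of the first kind.

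The same argument for $\Gamma^{-1}$, acting on $v$, gives $v_0$. It also shows that the corresponding solution has $v(L)=O(\eta^{-1/2})$, so this solution is of the second kind.

For $\eta\le-h$, the first column of $W$ belongs to the smaller eigenvalue. Taking the adjugate exchanges the two eigenvalues of a matrix. Thus \eqref{inter} shows that $R_-(\la)$ and $S(\la)$ map each column of $W(\la)$ to a multiple of the same column of $W(-\la)$.
\finprf

We take $h$ so large that $W^{\pm1}$ are bounded and analytic on a neighbourhood of $|\eta|\ge h$.

\section{Inverse scattering transform for interval problems}\label{s3}

\subsection{Riemann-Hilbert formulation}\label{s31}

Let $W$ be computed from the initial state. For fixed $(x,t)$, we seek a matrix $J(x,t;\la)$ with the following properties.
\begin{enumerate}
\item $J$ is analytic off the two lines $\eta=\pm h$, and continuous up to them from each side.
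\item Its boundary values from $|\eta|>h$ and from $|\eta|<h$ are related by
\[
J_{\rm out}=J_{\rm in}\,e^{-i\theta\sigma_3}W(\la)e^{i\theta\sigma_3}.
\]
\item $\log\|J\|\le C(1+|\la|)^k$ for some $C$ and $k$.
\item $J\to I$ as $\la\to\infty$ along every non-real ray from the origin.
\end{enumerate}
The first three conditions say that
\begin{equation}\label{JPsi}
J=\Psi We^{i\theta\sigma_3}\quad(|\eta|>h),\qquad J=\Psi e^{i\theta\sigma_3}\quad(|\eta|<h),
\end{equation}
for some entire matrix $\Psi$ of finite order.

Let $\cS$ be the set of entire quaternionic matrices $S$ of exponential type at most $2L$ such that $S(-\la)=\epsilon_+(-1)^{N_+}\adj S(\la)$, the determinant of $S$ is a monic polynomial of degree $2N_+$, and
\begin{equation}\label{PW}
\la^{-N_+}S(\la)-E_+e^{-2i\la L\sigma_3}\in L^2(\RR\setminus[-1,1]).
\end{equation}
A state is called {\em finite-gap} if the traceless part $\Gamma^\circ=\Gamma-\frac12(\tr\Gamma)I$ is the product of a scalar entire function and a matrix polynomial $A(\la)$. Its spectral curve $y^2=-\det A(\la)$ is then algebraic, and may be singular.

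\begin{theorem}\label{main}
Let $L>0$, and let the types $(N_\pm,\epsilon_\pm)$ be arbitrary.
\begin{enumerate}
\item[(a)] The map $(q,R_-,R_+)\mapsto(R_-,S)$ is a bijection of $\cP$ onto $\cR_-\times\cS$.
\item[(b)] Every state is the initial value of exactly one solution, defined for all $t\in\RR$. For each $t_*>0$, the solution map into $C([-t_*,t_*];\cP)$ is Lipschitz on bounded subsets of $\cP$.
\item[(c)] For all $(R_-,S)\in\cR_-\times\cS$ and all $(x,t)\in[0,L]\times\RR$, the Riemann-Hilbert problem has a unique solution. The solution of the interval problem with these initial scattering data is given by
\begin{equation}\label{rec}
q(\cdot,t)=\lim_{\la\to i\infty}2i\la J_{12}(\cdot,t;\la)\quad\text{in }L^2_{\rm loc}(0,L),
\end{equation}
and, with $\Psi$ defined by \eqref{JPsi}, by
\begin{equation}\label{Rt}
\begin{aligned}
R_-(t;\la)&=\Psi(0,t;-\la)\,R_-(\la)\,\Psi(0,t;\la)^{-1},\\
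R_+(t;\la)&=\Psi(L,t;-\la)\,S(\la)\,\Psi(L,t;\la)^{-1}.
\end{aligned}
\end{equation}
\item[(d)] For fixed $R_\pm$, the fields $q$ for which $(q,R_-,R_+)$ is finite-gap are dense in $L^2(0,L)$. They generate smooth solutions. Every solution is a limit of such solutions with the same initial reflection matrices, uniformly on bounded time intervals.
\end{enumerate}
\end{theorem}

In this section we prove (a), and we prove (c) and uniqueness for any solution that exists. Existence and (d) are proved in Sections~\ref{s4} and \ref{s5}.

\subsection{Representation and uniqueness of solutions}\label{s32}

We use the following form of the Phragm\'en-Lindel\"of principle.
\begin{quote}
(PL) An entire function of finite order which is $O(|\la|^N)$ on each non-real ray is a polynomial of degree at most $N$.
\end{quote}
It follows by applying the usual principle in finitely many narrow sectors with non-real edges.

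\begin{lemma}\label{asym}
Let $q$ have a wave function $\Psi$, and let $W$ be any matrix of the form \eqref{W}. Suppose that the columns of $\Psi W$ are of the first and second kind, locally uniformly in $t$. Then $J=\Psi We^{i\theta\sigma_3}$ tends to $I$ along each ray in the open upper half-plane, and $2i\la J_{12}\to q$ as $\la\to i\infty$, locally in $L^2$ in the interior of $\cI$. At $t=0$, the same holds for any $q\in L^2_{\rm loc}$, with $T(x,0;\la)$ in place of $\Psi$.
\end{lemma}

\prf Write the first column of $J$ as $d\,(1,w)^T$. Then $d\ne0$, $d(0,0)=1$ and
\[
\partial_x\log d=qw,\qquad\partial_t\log d=i|q|^2+(2\la q+iq_x)w .
\]
By the first equation, the oscillation of $\log d$ on bounded $x$-intervals tends to zero. This proves $d\to1$ at $t=0$. In the second equation, integrate by parts against $\phi$ and eliminate $\la w$ by \eqref{ric}. The terms $|q|^2$ cancel, and
\begin{equation}\label{dlog}
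\frac{d}{dt}\int\phi\log d\,dx=-i\int\bigl(2\phi\,qw_x+\phi\,q^2w^2+\phi'qw\bigr)dx .
\end{equation}
Apply Duhamel's formula from a point to the left of the support of $\phi$. Young's inequality gives $\|w\|_{L^2({\rm supp}\,\phi)}\le C/\eta$. On a ray, \eqref{ric} therefore shows that $w_x$ is bounded in $L^2({\rm supp}\,\phi)$. Since $w\to0$ uniformly, $w_x$ tends weakly to zero. So the right side of \eqref{dlog} tends to zero for each $t$, and it is bounded on bounded time intervals. Dominated convergence gives $d\to1$.

The second column is $\wt d\,(v,1)^T$, where $\partial_x\log\wt d=-q^*v$ and $\partial_t\log\wt d=-i|q|^2+(iq_x^*-2\la q^*)v$. The same argument gives $\wt d\to1$. Finally, for $\la=i\eta$ and $x<y$,
\[
2i\la v(x)=-2\eta e^{-2\eta(y-x)}v(y)+\int_x^y2\eta e^{-2\eta(\xi-x)}(q+q^*v^2)(\xi)\,d\xi .
\]
The kernel is an approximate identity, so this tends to $q$ in $L^2$ on compact sets to the left of $y$.
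\finprf

Now take any solution of the interval problem, with wave function $\Psi$. Condition \eqref{ibc} is the same as \eqref{Rt}. Since $T_L(t;\la)=\Psi(L,t;\la)\Psi(0,t;\la)^{-1}$, we obtain
\[
\Gamma(t;\la)=\Psi(0,t;\la)\,\Gamma(0;\la)\,\Psi(0,t;\la)^{-1}.
\]
Thus the columns of $\Psi(0,t;\la)W(\la)$ are eigenvectors of $\Gamma(t;\la)$ for its larger and smaller eigenvalues. Lemma~\ref{eig}, applied at time $t$, verifies the hypothesis of Lemma~\ref{asym}. By quaternionic symmetry, the normalization holds in the lower half-plane too. Hence \eqref{JPsi} solves the Riemann-Hilbert problem, and \eqref{rec} holds.

Let $J'$ be another solution of that problem, with entire matrix $\Psi'$. Then $\Psi'\Psi^{-1}=J'J^{-1}$ is entire, has finite order, and tends to $I$ on non-real rays. By (PL), it equals $I$. This proves (c) whenever a solution of the interval problem exists. It also proves uniqueness in (b), because \eqref{rec} and \eqref{Rt} involve only the initial state.

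The next lemma goes in the opposite direction. Like \cite[Theorem 4.5]{Zhang}, it derives the boundary conditions from the symmetry of the jump.

\begin{lemma}\label{poly}
Fix a state, with matrix $W$. Let $q$ have the field of this state as its initial value, and let $\Psi$ be a wave function of $q$. Suppose that $J=\Psi We^{i\theta\sigma_3}\to I$ on non-real rays at $x=x_\pm$, for all $t$. Then \eqref{Rt} defines continuous curves in $\cR_\pm$.
\end{lemma}

\prf By \eqref{diag}, and because $\theta(\la)-\theta(-\la)=2\la x$, we have
\[
R_\pm(t;\la)=J(x_\pm,t;-\la)\,\Lambda_\pm(\la)\,J(x_\pm,t;\la)^{-1},
\]
where $\Lambda_\pm$ is diagonal and independent of $t$. Setting $t=0$ shows that $\la^{-N_\pm}\Lambda_\pm\to E_\pm$ on non-real rays. Hence $\la^{-N_\pm}R_\pm(t;\la)\to E_\pm$ for every $t$. By (PL), $R_\pm(t;\la)$ is a polynomial with the required leading term. Its symmetries and continuity follow from \eqref{Rt}.
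\finprf

When the jump is analytic at infinity, the contour can be replaced by a circle. This case is the classical dressing construction, which we recall.

\begin{lemma}\label{circle}
Let $G(\la)$ be quaternionic and analytic near $\infty$, with $G(\infty)=I$. There is a smooth solution $q$ of \eqref{nls} on $\RR^2$ whose wave function makes $J=\Psi Ge^{i\theta\sigma_3}$ analytic at $\infty$. Moreover, $J=I+J_1/\la+\cdots$ and $q=2i(J_1)_{12}$.
\end{lemma}

\prf Dividing by $\sqrt{\det G}$, we may assume $\det G=1$. On a large circle centred at $0$, the matrix $g=Ge^{i\theta\sigma_3}$ satisfies $g(\la)g(\la^*)^\dagger=I$. Birkhoff's theorem \cite[Theorem 8.1.2]{PS} gives $g=g_+\diag(\la^k,\la^{-k})g_-$ with $k\ge0$. Here $g_+$ is analytic and invertible inside the circle, and $g_-$ is so outside it, including $\infty$.

Suppose $k>0$. Let $m_+$ be the second row of $g_+^{-1}$. Then $m_-=m_+g$ is analytic outside and vanishes at $\infty$. The functions $m_\pm(\la)m_\pm(\la^*)^\dagger$ agree on the circle, so they vanish by Liouville's theorem. For real $\la$ this gives $m_+=0$, a contradiction.

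Thus $g=\Psi^{-1}J$ with $J(\infty)=I$. These normalized factors are unique, hence quaternionic and unimodular, and they depend smoothly on $(x,t)$ by the same theorem. The matrix $\Psi=Jg^{-1}$ is entire and equals $I$ at $x=t=0$. By Liouville's theorem, $\Psi_x\Psi^{-1}$ and $\Psi_t\Psi^{-1}$ are the polynomial parts of $-i\la J\sigma_3J^{-1}$ and $-2i\la^2J\sigma_3J^{-1}$. The first is $U$ with $q=2i(J_1)_{12}$. Remark~\ref{recog} applies to the second.
\finprf

\subsection{Range of the scattering map}

We prove Theorem~\ref{main}(a), omitting the subscript $+$. By \eqref{dyson} on short subintervals and unitarity, $T_L-e^{-i\la L\sigma_3}\in L^2(\RR)$ for every $q\in L^2(0,L)$. Hence \eqref{SG} gives $S\in\cS$.

Conversely, let $S\in\cS$. Subtract its Taylor polynomial of degree $N-1$, divide by $\la^N$, and apply the Paley-Wiener theorem to \eqref{PW}. This shows that
\[
\la^{-N}e^{2i\la L}S-E\diag(1,e^{4i\la L})
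\]
lies in the Hardy space $H^2(\eta>1)$. Therefore, for large $h$ and $\eta>h$,
\begin{equation}\label{b}
S_{11}=E_{11}\la^Ne^{-2i\la L}\bigl(1+O(\eta^{-1/2})\bigr),\qquad
b:=-\frac{S_{12}}{S_{11}}=\int_0^\infty e^{2i\la y}k(y)\,dy,
\end{equation}
with $e^{-2hy}k\in L^2$. Put $B=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, and extend it to $\eta<-h$ as a quaternionic function. Consider the following property of a field $q\in L^2(0,L)$:
\begin{equation}\label{star}
T(x,0;\la)B(\la)e^{i\la x\sigma_3}\to I\quad\text{on non-real rays, for }0\le x\le L .
\end{equation}
By (PL), at most one field has this property. The rest of the proof has three parts.

\medskip
Part 1): injectivity. Suppose that $S$ comes from $(q,R)$. Then $T_L(\la)(b,1)^T$ is proportional to $R(\la)^{-1}T_L(-\la)(0,1)^T$. By \eqref{disc}, the columns of $T(x,0;\la)B$ are of the first and second kind. Lemma~\ref{asym} gives \eqref{star}. So $S$ determines $q$, and then \eqref{SG} determines $R$.

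\medskip
Part 2): a field with property \eqref{star} exists for every $S\in\cS$. Let $b_0=\int_0^Le^{2i\la y}k\,dy$. Choose rational functions $b_n\to b_0$ in $H^2(\eta>0)$, vanishing at $\infty$ and with poles in $\eta<0$. Apply Lemma~\ref{circle} to
$G=\left(\begin{smallmatrix}1&b_n\\-b_n^\sharp&1\end{smallmatrix}\right)$, and let $q_n$ be the resulting field at $t=0$. The second column of $J$ is
\[
j_n(x;\la)=T_n(x,0;\la)(b_n,1)^Te^{-i\la x}.
\]
It is analytic and bounded for $\eta\ge0$, and $|j_n|^2=1+|b_n|^2$ on $\RR$. Since $\log|j_n|$ is subharmonic, the Poisson inequality gives
\begin{equation}\label{pois}
\log|j_n(x;\la)|\le\frac{\|b_n\|^2_{L^2(\RR)}}{2\pi\eta}.
\end{equation}
The second component of $j_n$ equals $1$ at $x=0$, and its $x$-derivative is $-|q_n|^2/(2i\la)+O(\la^{-2})$. Taking $\la=i\eta\to i\infty$ in \eqref{pois} gives
\[
\int_0^x|q_n|^2\,dy\le\frac1\pi\|b_n\|^2_{L^2(\RR)}\qquad\text{for all }x>0 .
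\]
A subsequence of $q_n$ therefore converges weakly to some $q\in L^2(0,\infty)$. Passing to the limit in \eqref{pois} shows that $T(x,0;\la)(b_0,1)^T$ is bounded as $x\to\infty$. By Remark~\ref{weyl}, it is of the second kind. Lemma~\ref{asym} now gives \eqref{star} with $b_0$ in place of $b$. Since $b-b_0=o(e^{-2L\eta})$ and $\|T(x,0;\la)\|\le e^{x\eta}$, property \eqref{star} itself follows.

\medskip
Part 3): surjectivity. With this $q$, put $R(\la)=T_L(-\la)S(\la)T_L(\la)^{-1}$. It is entire of exponential type, is quaternionic, and satisfies \eqref{sym}. The symmetries of $S$ give $-b^\sharp(-\la)=S_{21}(\la)/S_{11}(\la)$. Hence
\[
S(\la)=B(-\la)\diag\bigl(S_{11},\det S/S_{11}\bigr)B(\la)^{-1},\qquad\eta>h .
\]
By \eqref{b} and \eqref{star}, $\la^{-N}R\to E$ on rays in the upper half-plane, and by symmetry in the lower one. By (PL), $R\in\cR_+$. This proves (a).
\finprf

\section{Finite-gap solutions on the interval}\label{s4}

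\begin{proposition}\label{fg}
Every finite-gap state is the initial value of a smooth global solution of \eqref{nls} and \eqref{bc}.
\end{proposition}

\prf For $|\eta|\ge h$, the polynomial $A$ is a nonzero scalar multiple of $W\sigma_3W^{-1}$. Its leading coefficient is therefore a nonzero multiple of $\sigma_3$. Near $\infty$, it follows that $A$ has simple eigenvalues and an analytic eigenvector matrix with unit diagonal which tends to $I$. This matrix continues $W$ from both half-planes.

Apply Lemma~\ref{circle} with $G=W$, and let $T$ be the transition matrix of the given state. By Lemmas~\ref{eig} and \ref{asym}, $\Psi(x,0;\la)T(x,0;\la)^{-1}\to I$ on non-real rays for $0\le x\le L$. By (PL), the two matrices coincide, so $q$ has the right initial value. Lemma~\ref{poly} supplies $R_\pm(t)$, which are smooth by \eqref{Rt}.
\finprf

For these solutions, $\Psi A\Psi^{-1}$ is entire with at most a pole at $\infty$. It is therefore a polynomial solution of the Lax equations, so $q$ is finite-gap in the usual sense.

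\begin{theorem}\label{dense}
Let $q_0\in C^1[0,L]$ and $R_\pm\in\cR_\pm$. For every large integer $n_0$, there is $f\in L^2(0,L)$ with $\|f\|_2\le Cn_0^{-1/2}$ such that $(q_0+f,R_-,R_+)$ is finite-gap, with $\deg A\le2n_0+N_-+N_++1$. The constant $C$ is independent of $n_0$.
\end{theorem}

\prf We choose $f$ so that $\Gamma^\circ$ vanishes near all the distant zeros of its leading term. Let $\nu\in\{0,1,2\}$ be the number of endpoints with $\epsilon=-1$, and put
\[
\mu_n=\frac{\pi}{2L}\Bigl(n+\frac\nu2\Bigr),\qquad e_n(y)=e^{2i\mu_ny}-\epsilon_-e^{-2i\mu_ny}.
\]
Then $E_-E_+e^{-2i\mu_nL\sigma_3}=(-1)^nI$. The functions $e_n$, $n\ge1$, are orthogonal on $(0,L)$ with $\|e_n\|_2^2=2L$, and each is real or purely imaginary.

The unknowns are a function $f$ in the closed span of $\{e_n\}_{n\ge n_0}$ and real points $\la_n=\mu_n+s_n$. They correspond bijectively to the sequence
\[
\xi_n=\bma-2iLs_n&f_n\\-f_n^*&2iLs_n\ema\in su(2),\qquad f_n=\int_0^Lfe_n\,dy,\qquad n\ge n_0 .
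\]
We restrict $\xi$ to a ball $\|\xi\|_{\ell^2}\le\delta$ with $\delta$ small. Let $\Gamma$ be the monodromy matrix of $(q_0+f,R_-,R_+)$, and put $\widehat\Gamma=(-1)^{N_-}\la^{-N_--N_+}\Gamma$. A superscript on $T$ or $Q$ indicates the field.

\medskip
Part 1): expansion at $\la_n$. For large real $|\la|$, integration by parts gives $T^{q_0}(x,0;\la)=e^{-i\la x\sigma_3}+O(1/\la)$. The unitary matrices $(T^{q_0})^{-1}T^{q_0+f}$ and $e^{i\la x\sigma_3}T^f$ solve linear equations with coefficients
\[
(T^{q_0})^{-1}Q^fT^{q_0}\qquad\text{and}\qquad e^{i\la x\sigma_3}Q^fe^{-i\la x\sigma_3}.
\]
These differ by $O(1/\la)$ in $L^1(0,L)$. Hence $T_L^{q_0+f}=T_L^f+O(1/\la)$, and
\[
\widehat\Gamma(\la)=E_-T_L^f(-\la)^{-1}E_+T_L^f(\la)+O(1/\la),
\]
uniformly on the ball. Insert \eqref{dyson} for the field $f$. Since $X_1$ is off-diagonal, $\adj X_1=-X_1$ and $E_-X_1E_-^{-1}=\epsilon_-X_1$. The terms of $(-1)^n\widehat\Gamma(\la_n)$ of order at most one in $(s_n,f)$ are thus
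\[
I-2iLs_n\sigma_3+X_1(\mu_n)-\epsilon_-X_1(-\mu_n)=I+\xi_n ,
\]
up to $O(1/n)$. On $\RR$ we have $|X_1|+|\partial_\la X_1|+|X_2|\le C\delta$. So the total remainder is at most
\[
C\Bigl(\frac1n+\delta|s_n|+\delta|X_1(\la_n)|+|X_2(\la_n)|+|X_2(-\la_n)|\Bigr).
\]
For $g=\int_{-L}^Le^{2i\la y}k\,dy$, the Sobolev inequality on the intervals $|\la\mp\mu_n|\le\pi/(4L)$ gives
\[
\sum_n|g(\pm\la_n)|^2\le C\|g\|^2_{H^1(\RR)}\le C\|k\|_2^2 .
\]
Taking traceless parts, which lie in $su(2)$ for real $\la$, we conclude that
\begin{equation}\label{rho}
(-1)^n\widehat\Gamma^\circ(\la_n)=\xi_n+\rho_n(\xi),\qquad\|\rho(\xi)\|_{\ell^2}\le C_0\bigl(\delta^2+n_0^{-1/2}\bigr),
\end{equation}
with $C_0$ independent of $n_0$ and $\delta$.

\medskip
Part 2): closing the gaps. Take $\delta=2C_0n_0^{-1/2}$. For large $n_0$, the map $-\rho$ sends the ball into itself. The ball is convex, and it is compact and metrizable in the weak topology. Each coordinate $\rho_n$ is weakly continuous on it, by the weak continuity of transition matrices. Hence $-\rho$ is weakly continuous, and the Schauder-Tychonoff theorem gives a fixed point.

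For this $\xi$, we have $\|f\|_2\le Cn_0^{-1/2}$, and \eqref{rho} gives $\Gamma^\circ(\la_n)=0$ for all $n\ge n_0$. The matrix $R_-(\la_n)$ is invertible for large $n_0$. So \eqref{inter} also gives $\Gamma^\circ(-\la_n)=0$.

\medskip
Part 3): division. The points $\pm\la_n$ are distinct. Put
\[
\Pi(\la)=\prod_{n\ge n_0}\Bigl(1-\frac{\la^2}{\la_n^2}\Bigr),\qquad\Pi_0(\la)=\prod_{n\ge n_0}\Bigl(1-\frac{\la^2}{\mu_n^2}\Bigr).
\]
Then $A=\Gamma^\circ/\Pi$ is entire. The function $\Pi_0$ equals $\sin(2L\la-\nu\pi/2)$ divided by a polynomial of degree $2n_0+\nu-1$. On the circles $|\la|=\mu_m+\pi/(4L)$, this sine has modulus at least $ce^{2L|\eta|}$. On the same circles, the Cauchy-Schwarz inequality gives $\sum_n|s_n|/|\mu_n\pm\la|\le C\delta$. Therefore
\[
\frac{\Pi}{\Pi_0}=\prod_{n\ge n_0}\frac{\mu_n^2}{\la_n^2}\Bigl(1+\frac{s_n}{\mu_n-\la}\Bigr)\Bigl(1+\frac{s_n}{\mu_n+\la}\Bigr)
\]
is bounded away from zero there. We also have $\|\Gamma\|\le C|\la|^{N_-+N_+}e^{2L|\eta|}$. By Cauchy's estimates, $A$ is a polynomial of degree at most $N_-+N_++2n_0+\nu-1$.
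\finprf

\section{B\"acklund transformations and global solvability}\label{s5}

It remains to show that finite-gap solutions converge when their initial states do.

\subsection{Reduction to Dirichlet and Neumann conditions}

Let $D=\la^NI+\la^{N-1}D_1+\dots+D_N$ be quaternionic, with the convention $D_1=0$ if $N=0$. For a matrix polynomial $X$, let $\wt X=(DXD^{-1})_+$ be the polynomial part at $\infty$. It is the unique polynomial for which $\wt XD-DX$ has degree less than $N$. Its coefficients are linear in those of $X$ and polynomial in those of $D$. It is traceless and quaternionic if $X$ is. In particular, $\wt U$ is the Lax matrix of the field
\[
\wt q=q+2i(D_1)_{12}.
\]
The equation
\begin{equation}\label{Dx}
D_x=\wt UD-DU
\end{equation}
is an ordinary differential equation for $D_1,\dots,D_N$. Its right side has degree at most one in $(q,q^*)$. It preserves $\det D$, and $D^\dagger D=(\det D)I$ for real $\la$. Hence the coefficients of $D$ are bounded in terms of their initial values, and \eqref{Dx} is globally solvable for $q\in L^2_{\rm loc}$.

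\begin{lemma}\label{back}
Take a smooth solution of the interval problem and one endpoint $x_0$, with reflection matrix $R(t)$ of type $(N,\epsilon)$. Solve \eqref{Dx} with $D(x_0,t)=E^{-1}R(t)$. Then $D_t=\wt VD-DV$, the field $\wt q$ solves \eqref{nls}, and
\begin{equation}\label{match}
\wt q=-\epsilon q,\qquad\wt q_x=\epsilon q_x\qquad\text{at }x=x_0 .
\end{equation}
\end{lemma}

\prf Let $Z=D_t-\wt VD+DV$, and let $\wt F$ be the curvature of $(\wt U,\wt V)$. Since $F=0$, differentiation gives
\[
Z_x=\wt UZ-ZU+\wt FD .
\]
As $\deg Z<N$, this implies $\wt F=-\bigl((\wt UZ-ZU)D^{-1}\bigr)_+$. So the coefficients of $Z$ satisfy a homogeneous linear system in $x$.

At $x_0$, condition \eqref{bc} reads $D_t=E^{-1}V(-\la)ED-DV$. The uniqueness of $\wt V$ gives $\wt V(\la)=E^{-1}V(-\la)E$ and $Z=0$ there. Hence $Z$ and $\wt F$ vanish identically.

Since $\wt V=DVD^{-1}+O(1/\la)$, we have $\wt V=2\la\wt U+O(1)$ and $\det\wt V=4\la^4+O(\la)$. By Remark~\ref{recog}, $\wt V$ is the time-part Lax matrix of $\wt q$, and $\wt q$ solves \eqref{nls}. The off-diagonal entries of $\wt V(\la)=E^{-1}V(-\la)E$ give \eqref{match}.
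\finprf

Apply the lemma at both endpoints to obtain $D_\pm$ and $\wt q_\pm=q+\gamma_\pm$. Let $Y(x,t)$ be the real vector of coefficients of $D_-$ and $D_+$. Since $\det R_\pm$ is conserved, $Y$ is bounded in terms of the initial reflection matrices. Choose smooth functions $\chi_\pm(x)$ with $\chi_-+\chi_+=1$ and $\chi_\pm=1$ near $x_\pm$. Define
\begin{equation}\label{u}
u=\tfrac12\bigl(q+\chi_-\wt q_-+\chi_+\wt q_+\bigr)=q+\tfrac12\bigl(\chi_-\gamma_-+\chi_+\gamma_+\bigr).
\end{equation}
By \eqref{match}, $u=0$ at an endpoint with $\epsilon=1$, and $u_x=0$ at an endpoint with $\epsilon=-1$. Moreover,
\[
iu_t+u_{xx}=-|q|^2q-\sum_\pm\chi_\pm|\wt q_\pm|^2\wt q_\pm+\sum_\pm\bigl(\chi_\pm'\partial_x\gamma_\pm+\tfrac12\chi_\pm''\gamma_\pm\bigr).
\]
The differences $q-u$ and $\wt q_\pm-u$ are linear in $Y$. Expand the cubic terms around $u$. The terms of first order in these differences cancel, because $(q-u)+\sum_\pm\chi_\pm(\wt q_\pm-u)=0$. The derivatives $\partial_x\gamma_\pm$ are given by \eqref{Dx}. We arrive at
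\begin{equation}\label{ueq}
iu_t+u_{xx}+2|u|^2u=P_0(x,Y,u),
\end{equation}
where $P_0$ has degree at most one in $(u,u^*)$, with coefficients smooth in $(x,Y)$.

The only term of $\wt VD-DV$ containing $q_x$ is
\[
[-iQ_x\sigma_3,D]=\partial_x[-iQ\sigma_3,D]+[iQ\sigma_3,D_x].
\]
Hence $Y$ satisfies a system of the form
\begin{equation}\label{Yeq}
Y_x=P_1(x,Y,u),\qquad Y_t=\partial_x\bigl(P_2(x,Y,u)\bigr)+P_3(x,Y,u).
\end{equation}
Here $P_1$ and $P_2$ have degree at most one in $(u,u^*)$, $P_3$ has degree at most two, and all coefficients are smooth in $(x,Y)$. For fixed $\la$, the Lax equations \eqref{lax} have the same form, with $(Y,u)=(\Psi,q)$.

\begin{lemma}\label{aver}
Consider two smooth pairs $(Y,u)$ satisfying \eqref{Yeq} on a compact $x$-interval for $|t|\le t_*$, each with an additional term $r(x,t)$ in the second equation. Suppose that $|Y|$ and $\|u(t)\|_2$ are at most $M$. Let $\Delta$ denote differences between the two pairs. Then
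\[
\|\Delta Y(t)\|_\infty\le C\Bigl(\min_x|\Delta Y(x,0)|+\sup_{s\in[0,t]}\|\Delta u(s)\|_2+\|\Delta r\|_{L^1_tL^\infty_x}\Bigr)
\]
for $0\le t\le t_*$, and likewise for negative times. The constant depends only on $M$, $t_*$, the interval and the $P_j$.
\end{lemma}
The proof is in Appendix~\ref{apA}.

\subsection{Stability and passage to the limit}

\begin{proposition}\label{lip}
Take two smooth solutions whose initial states lie in a bounded subset of $\cP$, at distance $d_0$ from each other. Then
\[
\sup_{|t|\le t_*}\bigl(\|\Delta q(t)\|_2+|\Delta R_-(t)|+|\Delta R_+(t)|\bigr)+\|\Delta q\|_{L^4([0,L]\times[-t_*,t_*])}\le Cd_0,
\]
where $C$ depends only on the subset and on $t_*$.
\end{proposition}

\prf We treat $t\ge0$; negative times are handled in the same way. Gronwall's inequality for \eqref{Dx} gives $\|\Delta Y(0)\|_\infty+\|\Delta u(0)\|_2\le Cd_0$. Equation \eqref{ueq} and the boundary conditions for $u$ give $\frac{d}{dt}\|u\|_2^2\le C(1+\|u\|_2^2)$. So $\|u(t)\|_2\le C$ on $[0,t_*]$.

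Extend $u$ by odd or even reflections to a $4L$-periodic function. The extension is $C^1$ in $x$. On a circle, Bourgain's estimate \cite{Bou} gives
\[
\|e^{it\partial_x^2}f\|_{L^4([0,\tau]\times\mathbb T)}\le C\tau^{1/8}\|f\|_2,\qquad\tau\le1 .
\]
By duality and the Christ-Kiselev lemma \cite{CK}, a solution of $iu_t+u_{xx}=F_1+F_2$ on $[t_0,t_0+\tau]$ satisfies
\[
\|u\|_\tau:=\|u\|_{L^\infty_tL^2_x}+\tau^{-1/8}\|u\|_{L^4_{t,x}}\le C\bigl(\|u(t_0)\|_2+\tau^{1/8}\|F_1\|_{L^{4/3}_{t,x}}+\|F_2\|_{L^1_tL^2_x}\bigr).
\]
For \eqref{ueq}, this reads $\|u\|_\tau\le C(1+\tau^{1/2}\|u\|_\tau^3)$. The norm is continuous in $\tau$ and tends to $\|u(t_0)\|_2$ as $\tau\to0$. Hence $\|u\|_\tau\le C$ for all small $\tau$, uniformly in $t_0$.

Put $a(t)=d_0+\sup_{[0,t]}\|\Delta u\|_2$. Lemma~\ref{aver} gives $\|\Delta Y(t)\|_\infty\le Ca(t)$, and so $\|\Delta P_0(t)\|_2\le Ca(t)$. The linear estimate for $\Delta u$ then gives
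\[
\|\Delta u\|_\tau\le Ca(t_0)+C\tau^{1/2}\|\Delta u\|_\tau+C\tau\,a(t_0+\tau).
\]
Also $a(t_0+\tau)\le a(t_0)+\|\Delta u\|_\tau$. For a fixed small $\tau$, we obtain $\|\Delta u\|_\tau+a(t_0+\tau)\le Ca(t_0)$. Finitely many steps cover $[0,t_*]$. The claim follows from \eqref{u} and $R_\pm(t)=E_\pm D_\pm(x_\pm,t)$.
\finprf

\noindent\underline{End of the proof of Theorem~\ref{main}:} Since $C^1[0,L]$ is dense in $L^2(0,L)$, Theorem~\ref{dense} approximates any state by finite-gap states with the same $R_\pm$. By Proposition~\ref{fg}, these generate smooth global solutions. By Proposition~\ref{lip}, the solutions converge in $C([-t_*,t_*];\cP)$, and their fields converge in $L^4$, for every $t_*$. So the limit field solves \eqref{nls} in distributions.

The wave functions are locally bounded by \eqref{log}. By Lemma~\ref{aver}, they converge locally uniformly in $(x,t,\la)$, and hence in $C_tH^1$. Their limit is the wave function of the limit field, and \eqref{ibc} passes to the limit. This proves existence and (d). Uniqueness and (c) were proved in Section~\ref{s32}. The estimate of Proposition~\ref{lip} also passes to the limit, which completes (b).
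\finprf

\section{Half-line problems without decay}\label{s6}

Let $\cI=[0,\infty)$, with a reflection matrix $R$ of any type $(N,\epsilon)$ at $x=0$. Solutions are defined as in Definition~\ref{sol}, with $q\in C(\RR;L^2_{\rm loc}(\cI))$. We call a field {\em uniformly local} if $\sup_a\|q(\cdot,t)\|_{L^2(a,a+1)}$ is bounded on bounded time intervals.

Let $q_0$ be uniformly local and $|\eta|$ large. Let $\ell(\la)\subset\CC^2$ be the line of initial values of the solutions of $\psi_x=U\psi$ that are bounded at $+\infty$ (Remark~\ref{weyl}). Put $\ell'(\la)=R(-\la)\ell(-\la)$. For $\eta\ge h$, let $W$ be the matrix \eqref{W} whose columns span $\ell'$ and $\ell$, and extend it as a quaternionic function. For Schwartz fields, these columns are proportional to the Jost vectors $Y^{(+)}$ and $X^{(+)}$ of \cite{Zhang} at $x=0$.

Next, solve \eqref{Dx} for $q_0$ with $D(0)=E^{-1}R$. Extend $q_0$ to the whole line by
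\begin{equation}\label{ext}
q_0(-x)=-\epsilon\,\wt q_0(x),\qquad x>0 .
\end{equation}

\begin{theorem}\label{half}
Let $q_0$ be uniformly local, and let $R$ be any reflection matrix.
\begin{enumerate}
\item[(a)] The half-line problem has at most one uniformly local solution. If it exists, it is given by the unique solution of the Riemann-Hilbert problem of Section~\ref{s31}, through \eqref{rec} and the first line of \eqref{Rt}.
\item[(b)] A uniformly local solution of \eqref{nls} on the whole line, in the class of Lemma~\ref{wave} and with initial value \eqref{ext}, restricts to a solution of the half-line problem.
\item[(c)] A global solution exists if $q_0\in L^2(0,\infty)$.
\item[(d)] Let $q_0\in c+H^1(0,\infty)$ with $c\ne0$, and suppose that $\det R$ has no zero on $\RR\cup i[-|c|,|c|]$. If $\epsilon=1$, assume also that $(R_1)_{12}=iq_0(0)$, where $R_1=0$ for $N=0$. Then a global solution exists.
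\end{enumerate}
\end{theorem}

Parts (c) and (d) use two whole-line results. Tsutsumi \cite{Tsu} proved that $L^2$ data generate global solutions in $C_tL^2\cap L^8_{t,\rm loc}L^4_x$. Athanassoulis \cite{Ath} proved, in a recent preprint, that the focusing equation is globally well-posed in the Zhidkov space $\{f\in L^\infty(\RR):f'\in L^2(\RR)\}$. The Gross-Pitaevskii form used there differs from \eqref{nls} by a scaling and a phase factor. Only part (d) depends on \cite{Ath}.

\medskip
\prf (a) Apply \eqref{log} with translates of $\phi$. It shows that boundedness of $\Psi c$ at spatial infinity is preserved in time. Thus $\Psi(0,t;\la)$ maps $\ell(\la)$ to the corresponding line at time $t$. By \eqref{ibc}, the same is true for $\ell'(\la)$. By Remark~\ref{weyl} and \eqref{disc}, the columns of $\Psi W$ are of the first and second kind. Lemma~\ref{asym} and (PL) now apply as in Section~\ref{s32}.

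(b) If $\psi$ solves the $x$-equation on $x>0$ at $\la$, then $ED(-x;\la)\psi(-x)$ solves it on $x<0$ at $-\la$. Its value at zero is $R(\la)\psi(0)$, and $D$ is bounded in $x$. Hence $\ell'$ is the line of solutions bounded at $-\infty$. As in (a), the hypothesis of Lemma~\ref{asym} holds for all $t$. Since $R(\la)$ maps $\ell'(\la)$ to $\ell(-\la)$ and $\ell(\la)$ to $\ell'(-\la)$, the first relation in \eqref{diag} holds. The proof of Lemma~\ref{poly} at $x=0$ gives the boundary condition.

(c) The coefficient of $\la^{N-1}$ in \eqref{Dx} gives $|\wt q_0|^2-|q_0|^2=2i\partial_x(D_1)_{11}$. As $D_1$ is bounded, the extension \eqref{ext} lies in $L^2(\RR)$. Apply \cite{Tsu} and (b).

(d) A monic quaternionic polynomial is a product of monic linear ones \cite{Niv}. By uniqueness for \eqref{Dx}, the map $q_0\mapsto\wt q_0$ is therefore a composition of transformations of degree one.

For such a transformation, $D=\la I-z\mathsf P-z^*(I-\mathsf P)$, where $z$ is a zero of $\det R$ and $\mathsf P(x)$ is the orthogonal projector onto a solution of $\psi_x=U(z)\psi$. The limit of $U(z)$ at $+\infty$ has eigenvalues $\pm i\sqrt{z^2+|c|^2}$. Their real parts are distinct by hypothesis. By Perron's theorem \cite[Chapter X]{Har}, the direction of $\psi$ tends to an eigendirection. In the eigenbasis, the ratio $y\to0$ of its components satisfies
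\[
y'=\alpha y+O(|q_0-c|),\qquad\re\alpha\ne0 .
\]
Hence $y\in H^1$ near $+\infty$, and $\wt q_0\in\wt c+H^1$ for some $\wt c$. Letting $x\to\infty$ in \eqref{Dx} shows that the limits of $U$ and $\wt U$ are conjugate, so $|\wt c|=|c|$. The argument can thus be iterated.

Finally, \eqref{ext} is continuous at zero. For $\epsilon=1$, this is the stated compatibility condition. For $\epsilon=-1$, it holds because \eqref{sym} makes $R_1$ scalar. So the extension lies in the Zhidkov space, and \cite{Ath} and (b) apply.
\finprf

\section{Conclusion}

We have constructed an inverse scattering transform for the focusing NLS equation on an interval, for any two reflection matrices in the hierarchy and any square-integrable initial field. The eigenvectors of the initial double-row monodromy matrix determine the field and the boundary variables for all time. The finite-gap solutions satisfying the given boundary conditions approximate every solution.

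For general data, the jump matrix need not be bounded on its contour. Solvability therefore comes from finite-gap approximation, and not from a Fredholm equation. We have not shown that the approximating spectral curves can be chosen nonsingular. On the half-line with a constant background, the representation holds for all boundary parameters, but our existence proof excludes parameters lying on the spectrum of the background.

\appendix
\section{Proof of Lemma~\ref{aver}}\label{apA}

Gronwall's inequality for the first equation of \eqref{Yeq} gives, for every point $y$ and every $t$,
\begin{equation}\label{gx}
\|\Delta Y(t)\|_\infty\le C\bigl(|\Delta Y(y,t)|+\|\Delta u(t)\|_2\bigr).
\end{equation}
Put $e(t)=\int\phi|\Delta Y|^2dx$. Averaging \eqref{gx} gives $\|\Delta Y\|_\infty^2\le C(e+\|\Delta u\|_2^2)$. The degree restrictions on the $P_j$ imply
\[
\|\Delta Y_x\|_2+\|\Delta P_2\|_2+\|\Delta P_3\|_1\le C\bigl(\|\Delta Y\|_\infty+\|\Delta u\|_2\bigr).
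\]
After one integration by parts, we therefore have
\[
\dot e=-2\int(\phi\,\Delta Y)_x\cdot\Delta P_2\,dx+2\int\phi\,\Delta Y\cdot(\Delta P_3+\Delta r)\,dx
\le C\bigl(e+\|\Delta u\|_2^2\bigr)+2\sqrt e\,\|\Delta r\|_\infty .
\]
Gronwall's inequality in $t$, together with \eqref{gx} at times $0$ and $t$, proves the lemma.
\finprf

\section{Proof of Lemma~\ref{wave}}\label{apB}

Let $\cI'$ be a compact interval in the interior of $\cI$, and fix $x_0\in\cI'$. Let $q^\delta$ be a space-time mollification of $q$. On $\cI'$ and bounded time intervals, $q^\delta\to q$ in $C_tL^2$ and in $L^3$. The entries of the curvature $F^\delta$ have modulus $2\bigl||q^\delta|^2q^\delta-(|q|^2q)^\delta\bigr|$, which tends to zero in $L^1$.

Define $\Psi^\delta$ by starting from $I$ at $(x_0,0)$, solving the $t$-equation along $x=x_0$, and then solving the $x$-equation. The defect $Z=\Psi^\delta_t-V^\delta\Psi^\delta$ vanishes at $x_0$ and satisfies $Z_x=U^\delta Z+F^\delta\Psi^\delta$. Thus $Z=\mathcal E^\delta\Psi^\delta$, where
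\[
\mathcal E^\delta(x,t)=\int_{x_0}^xT^\delta(x,y)F^\delta(y,t)T^\delta(y,x)\,dy\longrightarrow0\qquad\text{in }L^1_tL^\infty_x .
\]
The estimates \eqref{log} hold for $\Psi^\delta$, with $\|\mathcal E^\delta\|_\infty$ added to the second. They bound $\Psi^\delta$ uniformly in $\delta$. By Lemma~\ref{aver}, $\Psi^\delta$ converges locally uniformly in $(x,t,\la)$, and hence in $C_tH^1(\cI')$.

The limit is entire, quaternionic and unimodular, and it solves both Lax equations on $\cI'$. By uniqueness, the limits agree as $\cI'$ exhausts the interior of $\cI$. The $x$-equation extends the result continuously to the finite endpoints. Right multiplication by a matrix depending only on $\la$ gives the normalization in \eqref{lax}.
\finprf

\end{document}
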